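\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title{The optimal forecast horizon of hybrid models\\ of chaotic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hybrid models, which add a learned correction to imperfect equations, forecast chaotic systems well in simulations. Existing error bounds do not say how far ahead such a model can predict from a given record, and they typically grow with the Lyapunov exponent of the learned system, which may exceed the true exponent $\lambda$.

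We construct a hybrid forecaster that is trained on one record of $n$ partial measurements with noise level $\sigma$, and we determine its horizon. For analytic systems in dimension $d$, it reaches the horizon $\lambda^{-1}\log(1/\sigma)$, to leading order, as soon as $n\gg\log^{d+2}(1/\sigma)$. No observability, hyperbolicity or mixing assumption is needed. For a model error of size $\eta$ with $s$ derivatives, and an observable system whose invariant measure has dimension $D$, it reaches
\[
\lambda^{-1}\min\{\log(1/\sigma),\ \log(1/\eta)+(s/D)\log n\}.
\]
Under standard conditions of chaoticity, no method can improve either term. The analytic result covers the Hadley and Lorenz 63 models with any sampling time and any single measured coordinate. The results are asymptotic and concern the amount of data needed, not the computing time.
\end{abstract}

\section{Introduction}

A chaotic system amplifies small errors at a rate given by its largest Lyapunov exponent $\lambda$. A forecast is exposed to two such errors, one in the initial state and one in the equations. Measurements can reduce both, and the basic question is how much prediction time a given record buys.

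Hybrid methods use the record to learn a correction to a physical model \cite{pathak,wikner,levine}. Baia, Matteuzzi and Bagnoli \cite{baia} train a recurrent correction on measurement windows, each made of an assimilation part and a prediction part. They show numerically that it lengthens forecasts of the Hadley and Lorenz 63 models. Their training requires the full state, and they leave open both training on partial measurements and the role of the sampling time. Sch\"otz and Boers \cite{schotz} reach up to 105 Lyapunov times on Lorenz 63 by polynomial regression on noise-free full states. This evidence is also numerical.

On the theoretical side, Farmer and Sidorowich \cite{farmer} and Casdagli \cite{casdagli} argued heuristically that iterating a local approximation of order $s$, fitted to $n$ points of an attractor of dimension $D$, gives an error of about $n^{-s/D}e^{\lambda T}$ after $T$ steps. Rigorous results cover parts of this picture. There are one-step rates for noise-free data \cite{guerre}, and there is consistency for noisy data with decaying correlations \cite{steinwart}. The method of analogues is known to need about $\eps^{-D}$ samples for accuracy $\eps$ \cite{cecconi,popovich}, but this does not constrain other methods.

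The closest multistep bounds are those of Berry and Das \cite{berry} and of Grigoryeva, Louw and Ortega \cite{grigoryeva}. Like the recent horizon estimates in \cite{gross,wang}, they take the accuracy of the model as an input. Their growth rate is controlled by the exponent of the reconstructed system, which may have spurious unstable directions. Berry and Das call the smallest possible excess over $\lambda$ the stability gap. With partial measurements there is a further obstacle. Embedding and prediction theorems apply to generic observables \cite{takens,baranski}, and a prescribed observable is handled through extra hypotheses \cite{liu}. The coordinate $z$ of Lorenz 63, for example, never gives an embedding.

This paper gives a hybrid forecaster for which learning, assimilation and prediction can be analyzed together. Its error grows at the true rate $\lambda$, with no stability gap. For analytic systems it works with every analytic observable, and a forecast of length $T$ needs a number of measurements polynomial in $T$ (Theorem~\ref{thm:analytic}). For a model error of size $\eta$ in $C^s$, it reaches the horizon
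\begin{equation}\label{eq:law}
T_*=\frac1\lambda\min\Big\{\log\frac1\sigma,\ \log\frac1\eta+\frac sD\log n\Big\}
\end{equation}
to leading order (Theorem~\ref{thm:smooth}). A converse holds for all forecasters (Theorem~\ref{thm:lower}). To our knowledge, this is the first proof that the Farmer--Sidorowich horizon is both attainable and optimal, and the first guarantee at rate $\lambda$ for a learned model with no observability hypothesis.

Several ingredients are borrowed. The measurement windows follow \cite{baia}. Training uses the weighted majority algorithm \cite{littlestone} with a random stopping time \cite{helmbold}. The use of pseudo-orbits for imperfect models, and the link between unstable sets and indistinguishable states, appear in the work of Judd and Smith \cite{judd}. Sontag \cite{sontag} applied finiteness theorems of analytic geometry to parameter identification from exact data.

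Section~\ref{sec:model} defines the forecaster and treats training and partial measurements. Section~\ref{sec:eval} fixes the asymptotic regime and controls the growth of errors. Section~\ref{sec:results} proves the theorems and applies them to the two atmospheric models. The last section discusses what remains open.

\section{Hybrid modeling and time series prediction}\label{sec:model}

Let $F$ be the map that advances the true state $x\in\R^d$ by one sampling interval. Let $F_M$ be the corresponding map of the physical model, including its integration scheme, and let $h$ be the measured quantity, with values in $\R^k$. All three are $C^1$ near a compact set $K$ with $F(K)\subset\inte K$. We take $K$ to be a finite union of closed dyadic cubes. This is no restriction, since a trapping region $K_0$ can be replaced by the union of the small cubes that meet $F(K_0)$. Let $\Gamma\ge2$ be a Lipschitz constant for $F$ and $h$ on $K$.

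Let $\mu$ be an ergodic invariant probability on $K$, so that $\supp\mu\subset\inte K$. We assume that its largest exponent, the almost sure limit $\lambda=\lim_j j^{-1}\log\|DF^j(x)\|$, is positive. The measurements are
\[
y_i=h(x_i)+e_i,\qquad x_{i+1}=F(x_i),
\]
where $(x_i,e_i)_{i\in\Z}$ is stationary, $x_i$ has law $\mu$, and each component of $e_i$ has mean square at most $\sigma^2$. The noise may be biased, correlated, or dependent on the state.

Given the record $y_{1-n},\dots,y_0$, a lead time $T$ and a tolerance $\theta>0$, a forecaster returns $\hat y_1,\dots,\hat y_T$. Its probability of success is
\begin{equation}\label{eq:success}
P_T=\Prob\Big(\max_{1\le j\le T}|\hat y_j-h(x_j)|\le\theta\Big).
\end{equation}
Our forecaster uses $K,F_M,h,T,\theta$ and the record. It is not told the noise level, the size or smoothness of the model error, or anything about $\mu$.

\subsection{Predictive framework}

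A learned map is accurate only near the data, and its iterates may leave that region and meet spurious instabilities. We therefore attach to each correction a domain of validity, and discard the trajectories that leave it. Small jumps are allowed at each step, so that some trajectory survives.

\subsubsection*{Architecture}

The forecaster is an ensemble. A \emph{member} $g$ consists of:
\begin{itemize}
\item an assimilation length $m$ and two tolerances $\eps'\le\eps$, both powers of two;
\item a \textbf{correction} $\xi:U\to\R^d$;
\item a \textbf{constraint} $c:V\to\R^d$ on the initial state.
\end{itemize}
The sets $U,V\subset K$ are finite unions of disjoint half-open dyadic cubes. On each cube, rescaled to $[0,1)^d$, the maps $\xi$ and $c$ are polynomials with rational coefficients. A member is thus a finite list of integers. We write $|g|$ for its length in a prefix-free binary code that spends $O(\log(2+|i|))$ bits on an integer $i$.

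A sequence $u_{1-m},\dots,u_T$ in the finite set $U\cap(\eps')^2\Z^d$ is \emph{admissible} if
\begin{align}
&u_{1-m}\in V,\qquad |c(u_{1-m})|\le\eps',\label{eq:start}\\
&|u_{j+1}-F_M(u_j)-\xi(u_j)|\le\eps' &&(1-m\le j<T),\label{eq:step}\\
&|h(u_j)-y_j|\le\eps &&(1-m\le j\le0).\label{eq:data}
\end{align}
The member takes the lexicographically first admissible sequence and predicts $h(u_1),\dots,h(u_T)$. It predicts zero if there is none, or if $m>T$.

We call a member \emph{accurate} if $|F-F_M-\xi|\le\eps'/2$ on $U$ and all its cubes have side at least $(\eps')^2$. Every admissible sequence of an accurate member is a pseudo-orbit of the \emph{true} map:
\begin{equation}\label{eq:pseudo}
|u_{j+1}-F(u_j)|\le2\eps'.
\end{equation}
For this reason the derivatives of $\xi$ never enter our estimates.

Conversely, suppose that $x_{1-m},\dots,x_T\in U$ and that $|e_j|\le\eps/2$ for $1-m\le j\le0$. Round the true states down to the lattice. Each stays in its cube and moves by at most $\sqrt d\,(\eps')^2$. For an accurate member with small $\eps'$, this \emph{rounded orbit} therefore satisfies \eqref{eq:step} and \eqref{eq:data}.

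\subsubsection*{Training}

The window at time $t$ has the assimilation part $y_{t-T+1},\dots,y_t$ and the prediction part $y_{t+1},\dots,y_{t+T}$. A member \emph{fails} on it if its forecast from the first part differs from the second by more than $\theta/2$ at some step. By stationarity, the probability $p(g)$ of failure does not depend on $t$.

Put $N=\lfloor n/(2T)\rfloor$. The forecaster proceeds as follows.
\begin{enumerate}
\item Draw $I$ uniformly from $\{0,\dots,N-1\}$.
\item Give each member with $|g|\le n$ the weight $2^{-|g|}$. Halve it for each failure on the windows at times $-2T,-4T,\dots,-2IT$.
\item Draw a member with probability proportional to its weight, and issue its forecast at time $0$.
\end{enumerate}

\begin{lemma}\label{lem:train}
If $N\ge1$, then for every member $g$ with $|g|\le n$,
\[
1-P_T\le\frac{2|g|}{N}+2p(g)+\frac{4kT\sigma^2}{\theta^2}.
\]
\end{lemma}

\begin{proof}
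Run the halving rule through $N$ consecutive disjoint windows in chronological order. Let $W_i$ be the total weight before window $i$, and let $p_i$ be the fraction of it that fails there. Then $W_{i+1}=W_i(1-p_i/2)$, and $W_1\le1$ by Kraft's inequality. If $g$ fails $L_g$ times, then
\[
2^{-|g|-L_g}\le W_{N+1}\le\exp\Big(-\frac12\sum_i p_i\Big).
\]
Hence $\sum_i\E p_i\le2|g|+2Np(g)$. By stationarity, given $I=i-1$ the drawn member fails at time $0$ with probability $\E p_i$. Averaging over $I$ gives the first two terms. If that member does not fail and $|e_j|\le\theta/2$ for $1\le j\le T$, the forecast succeeds. Markov's inequality gives the last term.
\end{proof}

It is therefore enough to exhibit one short member that rarely fails. We may use our knowledge of $F$ and $\mu$ to construct it, because the forecaster does not need to be told which member it is.

\subsubsection*{Handling partial measurements}

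Write $H=(h,h\circ F,\dots,h\circ F^{m-1})$ for the delay map. For systems of finite smoothness we use the following weak observability condition.
\begin{itemize}
\item[(O)] For some $m$, there is a Borel set of full $\mu$-measure on which $H$ is injective and $DH$ has rank $d$.
\end{itemize}
It holds for $h=\id$, and whenever $H$ is an embedding.

\begin{lemma}\label{lem:obs}
Assume (O), and let $\beta>0$. There are a compact set $X$ with $\mu(X)>1-\beta$, a finite union of half-open dyadic cubes $V$ with $X\subset V\subset K$, and a constant $L$, such that $|u-x|\le L|H(u)-H(x)|$ for all $x\in X$ and $u\in V$.
\end{lemma}

\begin{proof}
Choose $X\subset\supp\mu$ inside the set given by (O). Suppose that the inequality fails for every $L$ on every neighborhood of $X$. Then there are $a_i\in X$ and $u_i$ with $\operatorname{dist}(u_i,X)\to0$ and $|H(u_i)-H(a_i)|<|u_i-a_i|/i$. Along a subsequence both converge to points of $X$, and the limits coincide by injectivity. Any limit of $(u_i-a_i)/|u_i-a_i|$ is then a unit vector in the kernel of $DH$ at that point, a contradiction. Take for $V$ the small cubes that meet $X$.
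\end{proof}

For analytic systems (O) can be dropped. The estimated state may then be far from the true one. We show that, once suitably constrained, it has the same measured future as some state close to the true one. We use two classical facts about a compact semianalytic set $S$.
\begin{itemize}
\item The ring of germs of real-analytic functions along $S$ is Noetherian \cite{frisch}.
\item If $H$ is analytic near $S$, then $S$ and $H(S)$ have finite partitions into embedded analytic submanifolds $M_i$ and $Z_l$, called strata, such that $H$ maps each $M_i$ submersively onto some $Z_l$. Moreover, $\overline{Z_l}\setminus Z_l$ is a union of strata of lower dimension \cite{hardt}.
\end{itemize}

\begin{lemma}\label{lem:analytic}
Let $F$ and $h$ be analytic near $K$. There is an $m$ such that, for every $\beta>0$, one can find
\begin{itemize}
\item a compact set $X$ with $\mu(X)>1-\beta$, and a finite union of half-open dyadic cubes $V$ with $X\subset V\subset K$;
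\item a map $\Pi:V\to K$, equal to the identity on $X$, whose restriction to each cube extends analytically to a neighborhood of the closed cube;
\item constants $L,\eps_0>0$,
\end{itemize}
with the following property. If $x\in X$, $v\in\Pi(V)$ and $|H(v)-H(x)|\le\eps_0$, then some $w\in K$ satisfies
\[
|w-x|\le L|H(v)-H(x)|,\qquad h(F^jw)=h(F^jv)\quad\text{for all }j\ge0.
\]
\end{lemma}

\begin{proof}
The components of $h(F^ju)-h(F^jv)$, for $j\ge0$, are analytic near $K\times K$. The ideal they generate is generated by those with $j<m$, for some $m$. Thus $H(w)=H(v)$ implies $h(F^jw)=h(F^jv)$ for all $j\ge0$.

Stratify $H$ on $K$. Choose compact sets $X_i\subset M_i\cap\supp\mu$ whose union $X$ has measure greater than $1-\beta$. The nearest-point projection $\Pi_i$ onto $M_i$ is well defined and analytic near $X_i$. Take a dyadic grid so fine that no cube meets two of the $X_i$, and that the closure of each cube meeting $X_i$ lies in $K$ and in the domain of $\Pi_i$. Let $V$ be the union of these cubes, and set $\Pi=\Pi_i$ on those that meet $X_i$. Then $\Pi(V)\subset\bigcup_iM_i'$ for compact sets $M_i'$ with $X_i\subset M_i'\subset M_i$.

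Each $H(M_i')$ is a compact subset of one stratum. Two such sets in different strata are at positive distance. So, for small $\eps_0$, the points $H(v)$ and $H(x)$ lie in the same stratum $Z_l$.

Near each point of $M_i$, the submersion $H:M_i\to Z_l$ is a coordinate projection in bi-Lipschitz charts. Hence every point $z\in Z_l$ close to $H(x)$ equals $H(w)$ for some $w\in M_i$ with $|w-x|\le L|z-H(x)|$. Finitely many charts cover $X$, so the constants can be chosen uniformly. Take $z=H(v)$.
\end{proof}

\section{Theoretical evaluation}\label{sec:eval}

\subsubsection*{Asymptotic configuration}

We fix $F,h,\mu,\theta$ and consider any sequence of problems with $T\to\infty$. The record length $n$ and the noise vary along the sequence. An event holds \emph{with high probability} if its probability tends to one. The letter $C$ denotes constants that do not depend on $T$. The indicator of quality is $P_T$, the probability that the valid prediction time is at least $T$.

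\subsubsection*{Growth of the prediction error}

The next two lemmas are consequences of the ergodic theorem.

\begin{lemma}\label{lem:growth}
Let $\alpha>0$ and $\eps\le Ce^{-(\lambda+\alpha)T}$. With high probability, every sequence $u_0,\dots,u_T$ in $K$ with $|u_0-x_0|\le\eps$ and $|u_{j+1}-F(u_j)|\le\eps$ satisfies $\max_j|u_j-x_j|\le e^{-\alpha T/2}$.
\end{lemma}

\begin{proof}
For $x\in\supp\mu$, put $\psi(x)=\log^+\sup_{|v-x|\le\rho}\|DF^\ell(v)\|$. By bounded convergence we can choose first $\ell$ large and then $\rho$ small, so that these balls lie in $K$ and $\int\psi\,d\mu<\ell(\lambda+\alpha/4)$. By Birkhoff's theorem, with high probability $\sum_{0\le j<T}\psi(x_j)\le\ell(\lambda+\alpha/4)T$. The sum over some residue class modulo $\ell$ is then at most $(\lambda+\alpha/4)T$.

Let $E_j=|u_j-x_j|$. At the first time in that class, $E_j\le C\eps$. As long as $E_j\le\rho$,
\[
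E_{j+\ell}\le e^{\psi(x_j)}E_j+C\eps.
\]
Since $\psi\ge0$, induction along the class gives $E_j\le CT\eps\,e^{(\lambda+\alpha/4)T}\le CTe^{-3\alpha T/4}$. This stays below $\rho$ for large $T$. The intermediate times cost one more constant factor.
\end{proof}

By stationarity, the lemma also applies to sequences that start at a fixed time $1-m$.

\begin{lemma}\label{lem:visits}
Let $\mu(A)>0$ and $\alpha,B>0$. With high probability, for every $|j|\le BT$, the orbit visits $A$ during each of the intervals $[j-\alpha T,j]$ and $[j,j+\alpha T]$.
\end{lemma}

\begin{proof}
Almost surely, the numbers of visits in $[0,t]$ and in $[-t,0]$ are $\mu(A)t+o(T)$, uniformly for $0\le t\le(B+\alpha)T$. Each interval in the statement thus contains $\mu(A)\alpha T+o(T)$ visits.
\end{proof}

\section{Results}\label{sec:results}

\subsubsection*{Analytic systems}

\begin{theorem}\label{thm:analytic}
Let $F$, $F_M$ and $h$ be fixed and analytic near $K$, and let $\gamma>0$. If
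\[
\sigma\le e^{-(\lambda+\gamma)T}\qquad\text{and}\qquad n/T^{d+2}\to\infty,
\]
then the forecaster of Section~\ref{sec:model} has $P_T\to1$.
\end{theorem}

\begin{proof}
Fix $\beta>0$ and $\alpha=\gamma/2$, and take $m,X,V,\Pi$ from Lemma~\ref{lem:analytic}. Let $\eps$ and $\eps'$ be the largest powers of two with
\[
\eps\le e^{-(\lambda+\alpha)T},\qquad \eps'\le\tfrac12\Gamma^{-2T}\eps.
\]
Let $U$ be the union of the half-open versions of the cubes of $K$, so that $\inte K\subset U\subset K$.

\emph{A short member.} Subdivide $U$ and $V$ into cubes of a fixed small side, on which the Taylor series of $F-F_M$ and of $\id-\Pi$ converge geometrically. Since $\log(1/\eps')=O(T)$, we may truncate these series at degree $O(T)$ and round the coefficients to $O(T)$ bits, with a total error of at most $\eps'/2$. Call the results $\xi$ and $c$. This defines an accurate member $g$ with $O(T^d)$ coefficients. Hence $|g|=O(T^{d+1})$ and $|g|/N\to0$.

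\emph{An admissible sequence exists.} With probability at least $1-\beta-o(1)$, we have $x_{1-m}\in X$ and $|e_j|\le\eps/2$ for $1-m\le j\le T$. Here we use Markov's inequality and $T\sigma^2/\eps^2\to0$. The map $\id-\Pi$ vanishes at $x_{1-m}$ and is Lipschitz on its cube. So the rounded orbit satisfies \eqref{eq:start} as well, and is admissible.

\emph{Every admissible sequence predicts well.} Let $(u_j)$ be admissible. Put $v=\Pi(u_{1-m})$ and $v_j=F^{j+m-1}(v)\in K$. By \eqref{eq:start}, $|v-u_{1-m}|\le2\eps'$. By \eqref{eq:pseudo},
\[
|u_j-v_j|\le2\eps'(1+\Gamma+\dots+\Gamma^{T+m-1})\le\eps\qquad(1-m\le j\le T).
\]
Together with \eqref{eq:data}, this gives $|H(v)-H(x_{1-m})|\le C\eps$. Lemma~\ref{lem:analytic} provides $w$ within $C\eps$ of $x_{1-m}$, whose orbit $w_j=F^{j+m-1}(w)$ satisfies $h(w_j)=h(v_j)$. Applying Lemma~\ref{lem:growth} to $(w_j)$, we obtain
\[
|h(u_j)-h(x_j)|\le\Gamma|u_j-v_j|+\Gamma|w_j-x_j|\le\Gamma\eps+\Gamma e^{-\alpha T/2},
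\]
outside a further event of vanishing probability.

Thus $p(g)\le\beta+o(1)$, and Lemma~\ref{lem:train} gives $\limsup(1-P_T)\le2\beta$. The forecaster does not depend on $\beta$, so we can let $\beta\to0$.
\end{proof}

In the experiments of \cite{baia}, the equations have the correct form and their parameters are wrong. If this is known in advance, the same geometry removes the need for a training set.

\begin{proposition}\label{prop:param}
Let $F=F_{q_R}$ belong to a known family $F_q(x)$, analytic near $K\times\mathcal Q$, where $\mathcal Q$ is a closed box and $F_q(K)\subset\inte K$ for all $q\in\mathcal Q$. Let $h$ be analytic, and let the noise bound $\sigma>0$ be known. There is a forecaster that uses a fixed number $m$ of measurements and has $P_T\to1$ whenever $\sigma\le e^{-(\lambda+\gamma)T}$ for some $\gamma>0$.
\end{proposition}

\begin{proof}
Choose $m$ and the strata as in Lemma~\ref{lem:analytic}, for the map $(x,q)\mapsto(F_q(x),q)$ on $K\times\mathcal Q$. Consider the strata $Z_l$ that meet the open ball of radius $\sigma T$ about $(y_{1-m},\dots,y_0)$, and select one of least dimension. Choose $v\in K\times\mathcal Q$ with $H(v)$ in this stratum and in the ball, and forecast with the orbit of $v$.

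With high probability the ball contains $z=H(x_{1-m},q_R)$. Let $Z$ be the stratum of $z$. The point $z$ is at positive distance from every other stratum of dimension at most $\dim Z$, and $\sigma T\to0$. So $Z$ is selected with high probability. As in Lemma~\ref{lem:analytic}, outside an event of arbitrarily small probability there is a point $(w,q)$ within $C\sigma T$ of $(x_{1-m},q_R)$ with the same measured future as $v$. The $F_q$-orbit of $w$ is a pseudo-orbit of $F$ with jumps at most $C\sigma T$. Apply Lemma~\ref{lem:growth} with $\alpha=\gamma/2$.
\end{proof}

\subsubsection*{Systems of finite smoothness}

Here the quality of the physical model affects the leading order. Let $s\ge1$ be an integer. We allow $F_M$ to vary with $T$, and assume that $F-F_M$ is $C^s$ with
\begin{equation}\label{eq:eta}
\|F-F_M\|_{C^s(K)}\le\eta,
\end{equation}
where $\eta$ stays bounded. The dimension enters through the following condition.
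\begin{itemize}
\item[(D)] For $\mu$-almost every $x$, $\ \limsup_{\rho\to0}\log\mu(B(x,\rho))/\log\rho\le D$.
\end{itemize}

\begin{theorem}\label{thm:smooth}
Assume (O), (D) and \eqref{eq:eta}, and let $\gamma>0$. If
\[
\sigma\le e^{-(\lambda+\gamma)T}\qquad\text{and}\qquad n\ge e^{\gamma T}\big(1+\eta e^{\lambda T}\big)^{D/s},
\]
then the forecaster of Section~\ref{sec:model} has $P_T\to1$.
\end{theorem}

\begin{proof}
Fix $\beta>0$ and $0<\alpha<\min(\gamma,1)$. Take $m$ from (O) and $X,V$ from Lemma~\ref{lem:obs}, and set $c=0$. Let $\eps=\eps'$ be the largest power of two not exceeding $e^{-(\lambda+\alpha)T}$.

\emph{The domain.} By (D), there are $r_0>0$ and a compact set $A\subset\supp\mu$ of positive measure such that $\mu(B(x,\rho))\ge\rho^{D+\alpha}$ for $x\in A$ and $\rho\le r_0$. A maximal $\rho$-separated subset of $A$ then has at most $(2/\rho)^{D+\alpha}$ points, and the $\rho$-balls about them cover $A$. We take $r_0$ so small that cubes of side $r_0$ meeting $\supp\mu$ lie in $\inte K$.

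On a cube of side $r$, the Taylor polynomial of $F-F_M$ of degree $s-1$ has error at most $C\eta r^s$. Let $r\le r_0$ be the largest power of two with $C\eta r^s\le\eps/4$. Then
\[
1/r\le Ce^{\alpha T/s}(1+\eta e^{\lambda T})^{1/s}\le C/\eps .
\]
Let $U$ be the union of the dyadic cubes of side $r$ that meet
\[
A_T=\bigcup_{0\le i\le\alpha T}F^i(A).
\]
Cover $A$ as above with $\rho=r\Gamma^{-\alpha T}$. Each piece has images of diameter at most $2r$ under these iterates. The number of cubes in $U$ is therefore at most
\[
CT(\Gamma^{\alpha T}/r)^{D+\alpha}\le CTe^{C_1\alpha T}(1+\eta e^{\lambda T})^{D/s},
\]
where $C_1$ does not depend on $\alpha$.

\emph{A short member.} Let $\xi$ consist of the Taylor polynomials, with coefficients rounded so as to add an error of at most $\eps/4$. The resulting member $g$ is accurate. The position and the coefficients of each cube cost $O(T)$ bits, so $|g|/N\le CT^3e^{(C_1\alpha-\gamma)T}$. This tends to zero if $\alpha<\gamma/C_1$.

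\emph{The forecast.} By Lemma~\ref{lem:visits}, with high probability $x_{1-m},\dots,x_T\in A_T\subset U$. Also, with probability at least $1-\beta-o(1)$, we have $x_{1-m}\in X$ and $|e_j|\le\eps/2$ for $1-m\le j\le T$. On these events the rounded orbit is admissible.

For any admissible sequence, \eqref{eq:data} and \eqref{eq:pseudo} give $|H(u_{1-m})-H(x_{1-m})|\le C\eps$. By Lemma~\ref{lem:obs}, $|u_{1-m}-x_{1-m}|\le C\eps$. By Lemma~\ref{lem:growth}, $\max_j|u_j-x_j|\le e^{-\alpha T/2}$ outside an event of vanishing probability. Hence $p(g)\le\beta+o(1)$. Apply Lemma~\ref{lem:train} and let $\beta\to0$.
\end{proof}

The member constructed here tracks the whole state. Suppose that, as in \cite{baia}, noisy full states are available for training. We can then score $u_j$ against them, and the same proof gives a forecast of all the variables from a partial assimilation window.

\subsubsection*{Limits for any forecaster}

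For the converse, let $F$ be a $C^{s+1}$ diffeomorphism of a neighborhood of $K$ onto its image. Let the noise components be independent of each other and of the orbit, and uniform on $[-\sigma,\sigma]$. Some further hypothesis is needed: a known unstable periodic orbit has $\lambda>0$, and yet can be predicted forever. We use two.
\begin{itemize}
\item[(U)] There is a measurable partition with the following property. If $z$ has law $\mu$ and $z'$ is drawn from the conditional measure on the atom of $z$, then almost surely
\[
\limsup_{i\to\infty}\frac1i\log|F^{-i}z-F^{-i}z'|\le-\lambda,
\]
and $h(F^jz)\ne h(F^jz')$ for some $j\ge0$.
\item[(R)] We have $D>0$. For every $0<D'<D$, almost every $x$ and all sufficiently small $\rho$, we have $|F^{-i}x-x|\ge\rho$ for $1\le i\le\rho^{-D'}$.
\end{itemize}

By Ledrappier and Young \cite{ledrappier}, the conditional measures on the fastest unstable manifolds have no atoms if $\mu$ is an SRB measure. The same is true if $\mu$ has positive entropy and $\lambda$ is its only positive exponent. In both cases (O) implies (U). Condition (R) says that the recurrence rate of $F^{-1}$ is at least $D$. By Saussol \cite{saussol}, it holds if $\mu$ has pointwise dimension $D$, positive entropy, and superpolynomial decay of correlations for Lipschitz functions.

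\begin{theorem}\label{thm:lower}
Assume (U). For every $\beta>0$ there is a tolerance $\theta>0$ such that the following holds for all $\gamma>0$ and all forecasters, even randomized ones that know $F$ and $\mu$.
\begin{enumerate}
\item[(i)] If $\sigma\ge e^{-(\lambda-\gamma)T}$, then $\limsup P_T\le\beta$, whatever $n$ is.
\item[(ii)] Assume also (R). Let $\eta$ be bounded, let $\sigma\ge e^{-C_0T}$ for some constant $C_0>0$, and let
\[
n\le e^{-\gamma T}\big(\eta e^{\lambda T}\big)^{D/s}.
\]
Then there are diffeomorphisms $\Psi_T$ with $\|\Psi_T-\id\|_{C^s}\to0$, such that $F_T=\Psi_T\circ F\circ\Psi_T^{-1}$ satisfies $\|F_T-F\|_{C^s(K)}\le\eta$, and $\limsup P_T\le\beta$ when the true system is $(F_T,(\Psi_T)_*\mu)$.
\end{enumerate}
\end{theorem}

In (ii) the map $F$ plays the role of the physical model. The true system has the same exponents and the same dimension as $F$, and it is observed in its own stationary regime. The idea of the proof is that a random change of coordinates acts as fresh measurement noise wherever the orbit has not been before.

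\begin{proof}
\emph{Three orbits with close pasts.} Draw $z$ from $\mu$, and draw $z',z''$ independently from the conditional measure on its atom. By (U), we can fix $J$ and $\theta$ such that
\begin{equation}\label{eq:sep}
\Prob\Big(\max_{0\le j\le J}|h(F^jz)-h(F^jz')|\le4\theta\Big)\le\beta^2.
\end{equation}
Let $x,x',x''$ be the orbits that pass through $z,z',z''$ at time $T-J$. Each is a stationary orbit with law $\mu$. For $0<\alpha<\lambda$, condition (U) gives, with high probability,
\begin{equation}\label{eq:past}
\Delta_l:=|x_{-l}-x''_{-l}|\le e^{-(\lambda-\alpha)(T+l)}\qquad\text{for all }l\ge0.
\end{equation}

Let $\mathcal L_x$ be the law of the record given the orbit $x$. We show below that in both cases
\begin{equation}\label{eq:tv}
\E\,d_{\mathrm{TV}}(\mathcal L_x,\mathcal L_{x''})\to0.
\end{equation}
Say that a forecast \emph{fits} $x$ if $|\hat y_j-h(x_j)|\le2\theta$ for $1\le j\le T$. By \eqref{eq:tv}, the probability of fitting $x$ changes by $o(1)$ if the record is generated from $x''$ instead of $x$. Given the atom and this new forecast, the orbits $x$ and $x'$ are independent and identically distributed. Jensen's inequality and \eqref{eq:sep} give
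\[
\Prob(\text{it fits }x)^2\le\Prob(\text{it fits both }x\text{ and }x')\le\beta^2.
\]
So the original forecast fits $x$ with probability at most $\beta+o(1)$.

To prove \eqref{eq:tv} we use two elementary facts. Total variation is subadditive over products. Translating the uniform law on $[-a,a]^p$ by $v$ changes it by at most $p|v|/(2a)$ in total variation.

\emph{Case (i).} Take $\alpha<\gamma$. On the event \eqref{eq:past},
\[
d_{\mathrm{TV}}(\mathcal L_x,\mathcal L_{x''})\le\frac{C}{\sigma}\sum_{l\ge0}\Delta_l\le Ce^{-(\gamma-\alpha)T}.
\]
A successful forecast fits $x$, so (i) follows.

\emph{Case (ii): a random conjugacy.} Take $\alpha<D/2$, and put
\[
D'=D-\alpha,\quad \rho=e^{-\alpha T}n^{-1/D'},\quad r=\frac{\rho\,\Gamma^{-\alpha T}}{2\sqrt d},\quad b=re^{-\alpha T},\quad \delta=\frac{\eta b^s}{T}.
\]
The bound on $n$ and the boundedness of $\eta$ give
\[
\frac s{D'}\log n\le\log\eta+\lambda T-\frac{s\gamma}{D}T+\frac{\alpha\lambda}{D'}T+O(1).
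\]
Therefore $\log\delta\ge-(\lambda-s\gamma/D+C_2\alpha)T-O(\log T)$, where $C_2$ does not depend on $\alpha$. We fix $\alpha$ so small that, for large $T$,
\begin{equation}\label{eq:delta}
e^{-(\lambda-2\alpha)T}\le\delta\le b.
\end{equation}

Take a grid of cubes $Q$ of side $r$, translated by a uniform random vector. The \emph{core} of $Q$ is the set of its points at distance at least $b$ from its boundary. Let $\varphi_Q$ be a smooth function with values in $[0,1]$, supported in the interior of $Q$ and equal to $1$ on the core, with $\|\varphi_Q\|_{C^s}\le Cb^{-s}$. With independent vectors $\omega_Q$ uniform on $[-\delta,\delta]^d$, set
\[
\Psi=\id+\sum_Q\omega_Q\varphi_Q .
\]
Then $\|\Psi-\id\|_{C^s}\le C\eta/T$. For large $T$, the map $\Psi$ is a diffeomorphism with Lipschitz constant at most $2$, and $\Psi^{-1}$ obeys bounds of the same form. Since $F$ is $C^{s+1}$,
\[
\|\Psi\circ F\circ\Psi^{-1}-F\|_{C^s(K)}\le C\eta/T\le\eta.
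\]
The conjugate system has the stationary orbit $\Psi(x_i)$ and the record $y_i=h(\Psi(x_i))+e_i$. We now let $\mathcal L_x$ include the randomness of $\Psi$.

\emph{Case (ii): recent states lie in unvisited cubes.} Choose $B$ with $(\lambda-\alpha)B>C_0$. Call an index $l\in[0,n)$ \emph{recent} if $l\le BT$. By (R), there is a set $A$ of positive measure on which the inequality in (R) holds for all $\rho$ below a fixed threshold. By Lemma~\ref{lem:visits}, with high probability each recent $l$ has some $0\le i\le\alpha T$ with $x_{-l+i}\in A$. Since $n\le\rho^{-D'}$, for $1\le p\le n$ we get
\[
\rho\le|x_{-l+i-p}-x_{-l+i}|\le\Gamma^{\alpha T}|x_{-l-p}-x_{-l}|.
\]
So each recent state is at distance at least $2\sqrt d\,r$ from all the other states $x_{1-n},\dots,x_0$. Moreover, the probability that some recent state is within $2b$ of a face of the grid is $O(Tb/r)=o(1)$.

On the event \eqref{eq:past}, inequality \eqref{eq:delta} gives $\Delta_l\le b$ for all $l$. With high probability, then, for every recent $l$ the points $x_{-l}$ and $x''_{-l}$ lie in the core of the same cube $Q_l$. Neither orbit visits $Q_l$ at any other time of the record.

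\emph{Case (ii): comparison of the records.} Condition on the orbits, on the grid, and on the vectors $\omega_Q$ of all cubes other than the $Q_l$. Under either orbit the measurements are now independent. For a recent $l$ we compare
\[
h(x_{-l}+\omega_{Q_l})+e_{-l}\qquad\text{with}\qquad h(x''_{-l}+\omega_{Q_l})+e_{-l}.
\]
The randomness of $\omega_{Q_l}$ bounds the distance between their laws by $d\Delta_l/(2\delta)$. For the other $l$, the noise bounds it by $k\Gamma\Delta_l/\sigma$. By \eqref{eq:past} and \eqref{eq:delta}, the sum is at most
\[
Ce^{-\alpha T}+Ce^{(C_0-(\lambda-\alpha)B)T}\to0.
\]
Averaging proves \eqref{eq:tv}.

Finally, $|h(\Psi(x_j))-h(x_j)|\le\theta$ for large $T$, so a successful forecast of the conjugate system fits $x$. The probability of success, averaged over $\Psi$, is thus at most $\beta+o(1)$. Choose a realization $\Psi_T$ for which it does not exceed the average.
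\end{proof}

For $h=\id$, Theorem~\ref{thm:smooth} also holds for the systems used in this proof. Let $F_T$ be any sequence of conjugates with $\|\Psi_T-\id\|_{C^1}\to0$ and $\|F_T-F_M\|_{C^s(K)}\le\eta$. In the proof of that theorem take $m=1$, and let $V=U$ be the union of the cubes that meet $\Psi_T(A_T)$. The bound on their number changes only by a constant factor. Then apply Lemma~\ref{lem:growth} to the sequence $\Psi_T^{-1}(u_j)$.

The two bounds therefore match on one and the same class of systems. For example, assume (D), (U) and (R), and take $h=\id$, $\sigma=n^{-a_1}$ and $\eta=n^{-a_2}$, with $a_1>0$ and $a_2\ge0$. Let $T=\lfloor\kappa T_*\rfloor$, with $T_*$ as in \eqref{eq:law}. For $0<\kappa<1$, our forecaster succeeds with probability tending to one. For $\kappa>1$, every forecaster has limiting worst-case probability of success at most $\beta$, at a tolerance that depends only on $\beta$ and the system. Equation~\eqref{eq:law} is thus the minimax horizon. The physical model contributes $\log(1/\eta)$ Lyapunov times and the data add $(s/D)\log n$, until the noise limit is reached.

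\subsubsection*{Hadley circulation}

With the parameters used in \cite{baia}, the model is
\[
\dot x=-\tfrac14x+2-y^2-z^2,\qquad \dot y=-y+1+xy-4xz,\qquad \dot z=-z+xz+4xy.
\]
Along its solutions,
\[
\frac12\frac{d}{dt}(x^2+y^2+z^2)=-\tfrac14x^2+2x-y^2+y-z^2,
\]
which is negative outside a bounded set. A large ball is therefore a trapping region, and the flow map is analytic for every sampling time.

Theorem~\ref{thm:analytic} applies to every ergodic measure with $\lambda>0$, and to each of the coordinates $x$, $y$, $z$. The map $F_M$ may be an Euler integration with wrong parameters. As $\sigma\to0$, a record of $n\gg\log^5(1/\sigma)$ values of one coordinate suffices to forecast that coordinate for $(1-o(1))\log(1/\sigma)$ Lyapunov times. Proposition~\ref{prop:param} applies to a small box of parameters containing the true ones.

\subsubsection*{Lorenz 63}

For the system
\[
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z,
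\]
we have
\[
\frac12\frac{d}{dt}\big(x^2+y^2+(z-38)^2\big)=-10x^2-y^2-\tfrac83z^2+\tfrac{304}{3}z,
\]
so the same conclusions hold. The attractor carries an SRB measure with a positive exponent \cite{tucker}. This measure is mixing \cite{luzzatto}, hence ergodic for every sampling time. Condition (U) holds for $h=\id$, and Theorem~\ref{thm:lower}(i) shows that the horizon of Theorem~\ref{thm:analytic} is optimal for the full state. Exact equations and an unlimited record would not increase it at leading order. Measured in Lyapunov times, this leading order does not depend on the sampling time.

Suppose now that only $z$ is measured. Because of the symmetry $(x,y,z)\mapsto(-x,-y,z)$, the signs of the hidden variables cannot be recovered. It was observed in \cite{baia} that a model trained on full states can still predict $z$ itself. Theorem~\ref{thm:analytic} proves that $z$ can be predicted for $(1-o(1))\log(1/\sigma)$ Lyapunov times, even if $x$ and $y$ are never measured during training.

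\section{Conclusions}

We have determined, to leading order, how far a hybrid model can forecast a chaotic system from one noisy record. Keeping the trajectories inside the domain where the correction is valid removes the spurious exponents. For analytic systems, any analytic observable can be learned from its own measurements and predicted for $(1-o(1))\log(1/\sigma)$ Lyapunov times, from a record of polylogarithmic length. For finite smoothness, the contributions of the physical model and of the data add up as in \eqref{eq:law}, and neither can be improved.

The results have limits. They are asymptotic in small noise, with constants that depend on the system, and give no numerical horizon at the $5\%$ noise used in \cite{baia}. They concern the sampling times only, not interpolation between them. The ensemble is finite but exponentially large, so it is a benchmark for practical methods and not a replacement for them. We report no simulations.

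Three questions remain open: whether a correction trained by gradient descent can reach the same horizon, whether the exponent $d+2$ in Theorem~\ref{thm:analytic} can be lowered, and whether Theorem~\ref{thm:lower}(ii) extends to exactly noise-free records.

\end{document}
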